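\documentclass[aps,amsmath,amssymb,twocolumn,nofootinbib,prx]{revtex4-2}
\usepackage{bm,amsthm,mathtools,hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Nset}{{\bf N}}
\newcommand{\Sset}{{\bf S}}
\newcommand{\bsig}{{\bm\sigma}}
\newcommand{\ba}{{\bm a}}
\newcommand{\qe}{q_{\rm exc}}
\newcommand{\err}{{\rm err}}
\newcommand{\CSE}{C_{\rm SE}}
\newcommand{\xiSE}{\xi_{\rm SE}}
\newtheorem{result}{Theorem}
\newtheorem{alemma}[result]{Lemma}

\begin{document}
\title{Quantum complementarity at every inconclusiveness: Exact rates for unambiguous exclusion and encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsieh, Uola and Skrzypczyk gave {\em complementarity} an operational meaning through {\em $\eta$-unambiguous exclusion}, in which a player rules out one of several preparations and may abstain with probability at most $\eta$ on any input.
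Their characterisation applies above an unspecified critical value of $\eta$.
Here we show that this value need not exist, and we replace it by a limit with an optimal order of convergence.
We then determine the exact many-copy error exponent for {\em every} $0<\eta<1$.
For any finite set of states it equals the multivariate log-Euclidean Chernoff divergence.
This quantity was known as an upper bound at $\eta=0$, where it is not attained in general; an arbitrarily small inconclusiveness makes it attainable.
We also find the rate in the limit $\eta\to1$, extend both rates to state assemblages, and obtain the exact threshold for error-free encryption with complementary measurements.
\end{abstract}

\maketitle

Complementarity expresses the fact that some quantum properties have nothing in common that could be known at once.
Hsieh, Uola and Skrzypczyk~\cite{HUS} connected it to a version of state exclusion~\cite{BJOP} in which the player may abstain with probability at most $\eta$.
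Their main result states that, once $\eta$ exceeds a critical value $\eta_*<1$, the quantum advantage in this task equals a natural quantifier of complementarity.
The zero-error part of this connection has since been extended to instruments~\cite{HSC}.
These results leave open how large $\eta_*$ is, and what can be gained by a player who must answer most of the time.

More is known when abstention is forbidden.
The many-copy error exponent of exclusion is known for commuting states~\cite{MNW} and for two states~\cite{Audenaert,NS}.
In general it is bounded above by the log-Euclidean Chernoff divergence, as shown by Ji, Mishra, Mosonyi and Wilde~\cite{JMMW,JMMW2}, but this bound already fails to be tight for two states.
Ji and Regula~\cite{JR} showed that rare abstention improves the exponents of binary discrimination.
They constrain abstention only on the two hypotheses, whereas Ref.~\cite{HUS} constrains it on every input.

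This work determines the many-copy advantage in the task of Ref.~\cite{HUS} for every $0<\eta<1$, for any number of states or ensembles.
The central step is a measurement that attains the bound of Ref.~\cite{JMMW} with arbitrarily small inconclusiveness.
Along the way we correct the single-copy characterisation, which can fail for states that are not of full rank.

\section*{Complementarity and unambiguous exclusion}
We first recall the setting of Ref.~\cite{HUS}.
Hilbert spaces are finite-dimensional, logarithms are natural, and $\norm{\cdot}$ and $\norm{\cdot}_2$ are the operator and Hilbert--Schmidt norms.
For positive semi-definite operators $\Nset=\{N_x\}_{x=0}^{n-1}$ with $n\ge2$, let
\begin{align}
\qe(\Nset)\coloneqq\max\{\tr P\;|\;0\le P\le N_x\;\forall\,x\}.
\end{align}
It vanishes exactly when the supports of the $N_x$ have trivial intersection.
For a set of states $\Sset=\{\rho_x\}_x$, the {\em exclusion mutual information} is $I_{\rm exc}(\Sset)\coloneqq-\ln\qe(\Sset)$.

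In $\eta$-unambiguous state exclusion, a player receives $\rho_x$ and either names a label or abstains.
Naming $x$ is an error.
The effect describing abstention must be at most $\eta\id$, where $0\le\eta<1$ is the {\em inconclusiveness}.
Define
\begin{align}
\err_\eta(\Nset)&\coloneqq\min_{\substack{(1-\eta)\id\le\sum_xQ_x\le\id\\Q_x\ge0\;\forall\,x}}\sum_x\tr(Q_xN_x),\\
r_\eta(\Nset)&\coloneqq\err_\eta(\Nset)/(1-\eta).
\end{align}
For a uniform prior, the least error probability is $\err_\eta(\Sset)/n$.
For a prior $\{p_x\}_x$, the best player without the state errs with probability $(1-\eta)\min_xp_x$.
The ratio of the errors with and without the state is smallest for the uniform prior, where it equals $r_\eta(\Sset)$.
Hence a small $r_\eta$ means a large advantage.

A {\em state assemblage} $\bsig=\{\sigma_{a|x}\}_{a,x}$ consists of $n$ ensembles of $w$ sub-normalised states each, with $\sum_a\tr\sigma_{a|x}=1$.
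In {\em ensemble exclusion} the player also learns the label $a$, up to a permutation that depends on $x$.
For the worst permutations ${\bm\pi}=\{\pi_x\}_x$, the error ratio and the quantifier of complementarity are
\begin{align}
r_\eta(\bsig)&\coloneqq\max_{\bm\pi}\sum_{m=0}^{w-1}r_\eta(\{\sigma_{\pi_x(m)|x}\}_x),\\
\CSE(\bsig)&\coloneqq\max_{\bm\pi}\sum_{m=0}^{w-1}\qe(\{\sigma_{\pi_x(m)|x}\}_x).
\end{align}
We call $m$ the message.
The assemblage is {\em complementary} if $\CSE(\bsig)=0$.
Theorems~1 and~2 of Ref.~\cite{HUS} state that $r_\eta(\Sset)=\qe(\Sset)$, and that $r_\eta(\bsig)=\CSE(\bsig)$ for non-signalling $\bsig$, for all $\eta$ above some $\eta_*<1$.

\section*{The critical inconclusiveness and its existence}
The proof of those statements uses an optimal solution of the program dual to $\qe$.
That program always has the right infimum, but the infimum need not be attained.
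The correct statement is as follows.

\begin{result}\label{Thm:oneshot}
For every $\Nset$ there is a constant $C\ge1$ such that, whenever $0<1-\eta\le1/C$,
\begin{align}\label{Eq:oneshot}
\qe(\Nset)\le r_\eta(\Nset)\le[1+C(1-\eta)]\,\qe(\Nset).
\end{align}
If $N_x\ge\mu\id$ for all $x$ with $\mu>0$, then $r_\eta(\Nset)=\qe(\Nset)$ whenever $1-\eta\le\mu/\qe(\Nset)$.
In general the order $1-\eta$ is optimal: the qubit states $\rho_0=\proj{0}$ and $\rho_1=\id/2+X/4$ satisfy
\begin{align}\label{Eq:counter}
r_\eta(\Sset)\ge\qe(\Sset)+\frac{1-\eta}{20}\quad\forall\;0\le\eta<1.
\end{align}
\end{result}
Here $X$ and $Z$ denote Pauli operators.
The proofs of all theorems are in the Appendix.

The counterexample carries over to the non-signalling assemblage $\sigma_{\pm|0}=(\id\pm Z)/4$, $\sigma_{\pm|1}=(\id\pm X/2)/4$, since each of its four pairs is unitarily equivalent to $\{\rho_0/2,\rho_1/2\}$.
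So the equalities in Theorems~1 and~2 of Ref.~\cite{HUS}, and in its encryption theorem, hold in general only in the limit $\eta\to1$.
Their qualitative conclusion survives.
By Eq.~\eqref{Eq:oneshot}, an assemblage is complementary if and only if its error vanishes for some $\eta<1$.

\section*{Exclusion rates at every inconclusiveness}
Now let the player hold $k$ copies, so that the states are $\Sset^{\otimes k}\coloneqq\{\rho_x^{\otimes k}\}_x$.
Write $D(\tau\|N)=\tr[\tau(\ln\tau-\ln N)]$, which is infinite unless $\tau$ is supported within the support of $N$.
The {\em log-Euclidean Chernoff divergence}~\cite{JMMW} is
\begin{align}
\xi(\Nset)\coloneqq\min_{\tau}\max_xD(\tau\|N_x),
\end{align}
where $\tau$ runs over states.
For positive definite $N_x$,
\begin{align}\label{Eq:xi}
e^{-\xi(\Nset)}=\min_{\bm s}\tr\exp\Big(\sum_xs_x\ln N_x\Big),
\end{align}
where ${\bm s}$ runs over probability vectors.
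Our main result is that $\xi$ is the exact rate.

\begin{result}\label{Thm:main}
For every set of states $\Sset$ and every $0<\eta<1$,
\begin{align}\label{Eq:rate}
\lim_{k\to\infty}-\frac1k\ln r_\eta(\Sset^{\otimes k})=\xi(\Sset).
\end{align}
This remains true if $\eta$ depends on $k$ with $\ln[\eta(1-\eta)]=o(k)$.
Moreover, let $N_x=\bigotimes_{i=1}^kN_x^{(i)}$, where every factor is positive definite with condition number at most $e^R$, $R>0$.
Then, with $\ell\coloneqq\ln[n/(1-\eta)]$,
\begin{align}
\ln\err_\eta(\Nset)&\le-\xi(\Nset)+4nR\sqrt{k\ln(192\sqrt n/\eta)},\label{Eq:upper}\\
\ln\err_\eta(\Nset)&\ge-\xi(\Nset)-R\sqrt{2k\ell}-2\ell.\label{Eq:lower}
\end{align}
\end{result}
The finite-size terms do not involve the dimension, and the copies need not be identical.
The converse, Eq.~\eqref{Eq:lower}, follows the divergence-radius approach of Refs.~\cite{JMMW,JMMW2}.
The new part is the achievability, Eq.~\eqref{Eq:upper}.

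The measurement starts from a simple strategy.
On each copy, choose $y$ at random and measure $\ln\rho_y$.
This gives an unbiased estimate of every $\ln\rho_x^{\otimes k}$, and one excludes the label with the smallest estimate.
We then filter the isometry of this measurement so that large estimation errors are removed exactly.
The filtered operators no longer sum to the identity, but the defect is small in operator norm, and the inconclusive outcome absorbs it.

Theorem~\ref{Thm:main} shows that the exponent is constant on $0<\eta<1$ and can jump at $\eta=0$.
For two states, its value at $\eta=0$ is $-\ln\min_s\tr(\rho_0^{1-s}\rho_1^s)$~\cite{Audenaert,NS}, which can be finite even when $\xi$ is infinite.
The jump is a quantum effect, because $r_\eta$ does not depend on $\eta$ for commuting states.
In the setting of Ref.~\cite{JR}, by contrast, abstention helps classically too.

To compare with $I_{\rm exc}$, we take $\eta\to1$ before $k\to\infty$.
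A {\em colouring} $\chi$ is a measurable map from the unit circle to $\{0,\ldots,n-1\}$.
Let $\langle\cdot\rangle$ be the uniform average over $|z|=1$, and define
\begin{align}
G_\chi(\Nset)&\coloneqq\inf_{g}\big\langle\tr[g(z)N_{\chi(z)}g(z)^\dagger]\big\rangle,\\
\Gamma(\Nset)&\coloneqq\inf_\chi G_\chi(\Nset),
\end{align}
where $g$ runs over matrix polynomials in $z$ with $g(0)=\id$.
Both quantities involve a single copy only.

\begin{result}\label{Thm:reg}
For every $\Nset$ we have $\qe(\Nset^{\otimes k})\le\Gamma(\Nset)^k$ and
\begin{align}
\lim_{k\to\infty}\qe(\Nset^{\otimes k})^{1/k}=\Gamma(\Nset).
\end{align}
For two positive definite operators, $\Gamma=\min_{0\le s\le1}\tr(N_0\#_sN_1)$, where $N_0\#_sN_1\coloneqq N_0^{1/2}(N_0^{-1/2}N_1N_0^{-1/2})^sN_0^{1/2}$.
\end{result}
The quantity $G_\chi$ is the trace of a matrix mean from complex interpolation~\cite{CCRSW}.
Roy~\cite{Roy} recently used these means to classify the tensor-multiplicative means of positive definite matrices, with a proof that also passes from tensor powers to analytic discs; for two matrices see Ref.~\cite{FMVW}.
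We claim no novelty for the means or for that mechanism.
Theorem~\ref{Thm:reg} adds the identification of the regularised $I_{\rm exc}$ with $-\ln\Gamma$, singular states included.

The two rates differ in general, as an example below shows.
Suppose that the states have full rank and $\xi<-\ln\Gamma$.
By Eq.~\eqref{Eq:lower}, the equality $r_\eta=\qe$ on $k$ copies requires
$2\ell+R\sqrt{2k\ell}\ge k(-\ln\Gamma-\xi)$.
Hence $1-\eta_*$ is exponentially small in $k$.
For such states, the single-copy characterisation covers an exponentially small range of $\eta$, while Theorem~\ref{Thm:main} covers every fixed $\eta>0$.

\section*{Characterising complementarity with many copies}
We now return to ensembles.
Let $\bsig^{\otimes k}$ be the assemblage with elements $\sigma_{a_1|x}\otimes\cdots\otimes\sigma_{a_k|x}$, in which the same $x$ is used $k$ times.
The worst permutations act on whole strings of outcomes, so this is not a repeated state-exclusion task.

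For a tuple of outcomes $\ba=(a_0,\ldots,a_{n-1})$, write $\bsig_\ba\coloneqq\{\sigma_{a_x|x}\}_x$.
For a distribution $\nu$ on tuples, let $h(\nu)$ be the smallest Shannon entropy of its $n$ marginals.
With $0\cdot\infty=0$, define
\begin{align}
\xiSE(\bsig)&\coloneqq\min_{\nu,\{\tau_\ba\}}\Big[\max_x\sum_\ba\nu(\ba)D(\tau_\ba\|\sigma_{a_x|x})-h(\nu)\Big],\label{Eq:xiSE}\\
I_{\rm SE}(\bsig)&\coloneqq\min_\nu\Big[-\inf_\chi\sum_\ba\nu(\ba)\ln G_\chi(\bsig_\ba)-h(\nu)\Big],\label{Eq:ISE}
\end{align}
where each $\tau_\ba$ is a state.

\begin{result}\label{Thm:ens}
For every state assemblage $\bsig$ and every $0<\eta<1$, possibly depending on $k$ with $\ln[\eta(1-\eta)]=o(k)$,
\begin{align}
\lim_{k\to\infty}-\frac1k\ln r_\eta(\bsig^{\otimes k})&=\xiSE(\bsig),\label{Eq:ensrate}\\
\lim_{k\to\infty}-\frac1k\ln\CSE(\bsig^{\otimes k})&=I_{\rm SE}(\bsig).\label{Eq:ensreg}
\end{align}
\end{result}
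The rate $\xiSE$ is finite exactly when some $\bsig_\ba$ has a non-trivial common support.
So, {\em at any fixed $\eta>0$, an assemblage is complementary if and only if its error decays faster than every exponential}.
No critical inconclusiveness enters this criterion.

\section*{Application to encryption tasks}
In the encryption task of Ref.~\cite{HUS}, the sender encodes a bit $x$ by applying the measurement $\{E_{a|x}\}_a$ to half of a maximally entangled state of local dimension $d$.
The sender announces the permuted outcome, and the receiver guesses $x$ or abstains.
For one bit, guessing and excluding are equivalent, so the worst-case error is $(1-\eta)r_\eta(\bsig)/2$ with $\sigma_{a|x}=E_{a|x}^\intercal/d$.
Theorem~\ref{Thm:ens} therefore gives the exact error exponent when $k$ entangled pairs are spent on the bit.
The threshold for zero error can also be found exactly.

\begin{result}\label{Thm:enc}
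Let $\Pi_{a|x}$ project onto the support of $E_{a|x}$, and let $c\coloneqq\max_{a,b}\norm{\Pi_{a|0}\Pi_{b|1}}$.
The encryption error vanishes if and only if
\begin{align}
\eta\ge\frac{2c}{1+c}.
\end{align}
Among pairs of $w$-outcome measurements, the smallest threshold is $2/(1+\sqrt w)$, attained by mutually unbiased bases in dimension $w$.
\end{result}
Reference~\cite{HUS} showed that $\eta=0$ never suffices, and that $\eta=2/(1+\sqrt2)$ suffices for $Z$ and $X$.
Theorem~\ref{Thm:enc} shows that the latter value is optimal among all two-outcome pairs.

As an example, take the noisy measurements $E_{\pm|0}=(\id\pm vZ)/2$ and $E_{\pm|1}=(\id\pm vX)/2$, with $v=\tanh\beta$.
Up to a unitary, every message leaves the receiver with $k$ copies of $\rho_0=E_{+|0}$ or of $\rho_1=E_{+|1}$.
By symmetry and convexity, $s=1/2$ is optimal in each formula above, and $r_\eta(\bsig^{\otimes k})^{1/k}$ tends to
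\begin{align}
\begin{cases}
(1+\sqrt{1-v^2})/2&\text{if }\eta=0;\\
\cosh(\beta/\sqrt2)/\cosh\beta&\text{if }0<\eta<1;\\
\sqrt{2(1-v^2)/(2-v^2)}&\text{if }\eta\to1\text{ first}.
\end{cases}
\end{align}
The last line uses $A\#_{1/2}B=(A+B)/\sqrt{\det(A+B)}$ for positive $2\times2$ matrices of unit determinant.
As $v\to1$, the measurements become complementary.
The first factor then stays above $1/2$, while the other two vanish like $e^{-(1-1/\sqrt2)\beta}$ and $e^{-\beta}$.
An arbitrarily small inconclusiveness can thus raise the exponent by an unbounded factor, even for full-rank measurements.

\section*{Discussions}
We have determined the many-copy advantage in $\eta$-unambiguous exclusion, for states and for ensembles, at every $0<\eta<1$ and in the limit $\eta\to1$.
The results make the multivariate log-Euclidean Chernoff divergence an exact error exponent for non-commuting states.
They also show that complementarity can be characterised by a player who almost never abstains.

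Several questions remain.
We have not determined the exponent at $\eta=0$ for three or more non-commuting states.
When $\eta$ or $1-\eta$ is exponentially small, Eqs.~\eqref{Eq:upper} and~\eqref{Eq:lower} give bounds, and the exact trade-off is open.
Finally, for $n\ge3$ the formula for $\Gamma$ is an optimisation over infinitely many parameters, and an efficient way to evaluate it would be useful.

\section*{Appendix}
\subsection*{Reduction to the common support}
Let $\mathcal K$ be the intersection of the supports of the $N_x$, and let $\Pi$ be its projector.
Taking inverses on supports, define
\begin{align}
S_x\coloneqq(\Pi N_x^{-1}\Pi)^{-1},\qquad T_x\coloneqq N_x^{-1}S_x.
\end{align}
The $S_x$ are the shorted operators of Ref.~\cite{Anderson}.
They are positive definite on $\mathcal K$, and
\begin{align}\label{Eq:T}
T_x^\dagger\Pi=\Pi,\qquad T_x^\dagger N_xT_x=S_x.
\end{align}
An operator $P\ge0$ obeys $P\le N_x$ exactly when it is supported within the support of $N_x$ and $P^{1/2}N_x^{-1}P^{1/2}\le\id$.
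For $P$ supported on $\mathcal K$, this is equivalent to $P\le S_x$.
Hence $S_x\le N_x$ and $\qe(\Nset)=\qe(\{S_x\}_x)$.

\subsection*{Proof of Theorem~\ref{Thm:oneshot}}
\begin{proof}
After rescaling, $r_\eta$ is the minimum of $\sum_x\tr(Q_xN_x)$ over $Q_x\ge0$ with $\id\le\sum_xQ_x\le\id/(1-\eta)$.
Let $Y$ be Hermitian, with negative part $Y_-$, and suppose $Y\le N_x$ for all $x$.
Since $\sum_x\tr(Q_xN_x)\ge\tr(Y\sum_xQ_x)$,
\begin{align}\label{Eq:weak}
r_\eta(\Nset)\ge\tr Y-\frac{\eta}{1-\eta}\tr Y_-.
\end{align}
Taking $Y\ge0$ gives $r_\eta\ge\qe$.

On $\mathcal K$, the program for $\qe(\{S_x\}_x)$ is strictly feasible.
By Slater's theorem its dual is attained: there are $Q_x\ge0$ on $\mathcal K$ with $\sum_xQ_x\ge\Pi$ and $\sum_x\tr(Q_xS_x)=\qe(\Nset)$.
If $\mathcal K=\{0\}$, take $Q_x=0$.
When $N_x\ge\mu\id$ for all $x$, we have $S_x=N_x$ and $\mu\norm{\sum_xQ_x}\le\qe(\Nset)$, which proves the second claim.

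In general, let $K_x$ project onto the kernel of $N_x$, and put $\Pi^\perp=\id-\Pi$.
The kernels span $\mathcal K^\perp$, so $\sum_xK_x\ge\gamma\Pi^\perp$ for some $0<\gamma\le1$.
Set $B=\sum_xT_xQ_xT_x^\dagger$ and $M=\norm B$.
For any vector $\psi$ we have $\Pi\psi=T_x^\dagger\psi-T_x^\dagger\Pi^\perp\psi$, so the triangle inequality gives
\begin{align*}
\norm{\Pi\psi}&\le\Big(\sum_x\norm{Q_x^{1/2}\Pi\psi}^2\Big)^{1/2}\\
&\le\bra\psi B\ket\psi^{1/2}+\sqrt M\norm{\Pi^\perp\psi}.
\end{align*}
Squaring, we obtain $\id\le(1+\delta)B+(1+2M)\Pi^\perp/\delta$ for every $0<\delta\le1$.
Thus the operators
\begin{align*}
Q_x'=(1+\delta)T_xQ_xT_x^\dagger+\frac{1+2M}{\gamma\delta}K_x
\end{align*}
satisfy $\id\le\sum_xQ_x'\le(C/\delta)\id$, with $C=2M+n(1+2M)/\gamma$.
By Eq.~\eqref{Eq:T}, $\sum_x\tr(Q_x'N_x)=(1+\delta)\qe(\Nset)$.
Choosing $\delta=C(1-\eta)$ proves Eq.~\eqref{Eq:oneshot}.

In the example, $\qe=1/\bra0\rho_1^{-1}\ket0=3/8$.
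Put $t=(1-\eta)/10$ and
\begin{align*}
Y=\begin{pmatrix}\frac12-2(\frac14-t)^2&t\\t&-2t^2\end{pmatrix}.
\end{align*}
The upper-left entry lies in $[3/8,1/2]$.
Each of $\rho_0-Y$, $\rho_1-Y$ and $Y+5t^2\id$ has non-negative diagonal entries and determinant, so is positive semi-definite.
Since $Y$ has only one negative eigenvalue, $\tr Y_-\le5t^2$.
Also $\tr Y=3/8+t-4t^2$.
Equation~\eqref{Eq:weak} gives $r_\eta\ge3/8+t-5t^2/(1-\eta)$, which is Eq.~\eqref{Eq:counter}.
\end{proof}

\subsection*{A filtering lemma}
Let $W$ be a linear map between two Hilbert spaces.
Let $L=\sum_\lambda\lambda P'_\lambda$ and $A=\sum_\alpha\alpha P_\alpha$ be the spectral decompositions of Hermitian operators on its input and output spaces.
For a function $f$ on the real line, define the filtered map
\begin{align}
f[W]\coloneqq\sum_{\alpha,\lambda}f(\alpha-\lambda)P_\alpha WP'_\lambda.
\end{align}
Such filters are a standard tool for almost commuting matrices; see, e.g., Ref.~\cite{Hastings}.
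A product of functions acts as the composition of their filters.
If $f(u)=\int e^{iuy}{\rm d}\mu(y)$ for a complex measure $\mu$, then $f[W]=\int e^{iyA}We^{-iyL}{\rm d}\mu(y)$.
So $\norm{f[W]}$ is at most $\norm W$ times the total variation of $\mu$.
In particular, $e^{-t|u-b|}$ and $\Lambda_b(u)=\max\{0,1-|u|/b\}$ do not increase the norm, because they arise from the Cauchy and Fej\'er densities.

For $b>0$, let $\theta\coloneqq2\Lambda_{2b}-\Lambda_b$.
This function takes values in $[0,1]$, equals $1$ on $[-b,b]$, and vanishes outside $[-2b,2b]$.
It satisfies $\norm{\theta[W]}\le3\norm W$.

\begin{alemma}\label{Lem:filter}
(i) If a projector $F$ commutes with $A$, then for every $W$,
\begin{align*}
\norm{F\,\theta[W]\,e^{L/2}}_2^2\le e^{2b}\norm{Fe^{A/2}W}_2^2.
\end{align*}
(ii) If $\Delta>0$ and $\norm{e^{tA}Ve^{-tL}}\le e^{t^2\Delta^2/4}$ for all real $t$, then
\begin{align*}
\norm{V-\theta[V]}\le12e^{-b^2/\Delta^2}.
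\end{align*}
\end{alemma}
\begin{proof}
(i) The left-hand side equals
\begin{align*}
\sum_{\alpha,\lambda}\theta(\alpha-\lambda)^2e^\lambda\norm{FP_\alpha WP'_\lambda}_2^2,
\end{align*}
and $\theta(\alpha-\lambda)^2e^\lambda\le e^{2b}e^\alpha$.

(ii) Put $t=2b/\Delta^2$, $\epsilon=e^{-b^2/\Delta^2}$ and
\begin{align*}
\phi_\pm(u)=\min\{1,e^{2t(\pm u-b)}\}=e^{-tb}e^{-t|u\mp b|}e^{\pm tu}.
\end{align*}
The filter $e^{\pm tu}$ maps $V$ to $e^{\pm tA}Ve^{\mp tL}$.
Hence $\norm{\phi_\pm[V]}\le e^{-tb+t^2\Delta^2/4}=\epsilon$.
Since $\norm V\le1$, we also have $\norm{(\phi_+\phi_-)[V]}\le e^{-2tb}\le\epsilon$.
At every $u$, one of $\theta,\phi_+,\phi_-$ equals $1$.
Therefore
\begin{align*}
1-\theta=(1-\theta)(\phi_++\phi_--\phi_+\phi_-).
\end{align*}
The filter $1-\theta$ increases the norm by at most a factor of $4$, which gives the bound $12\epsilon$.
\end{proof}

\subsection*{Proof of Theorem~\ref{Thm:main}}
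We use Hoeffding's lemma~\cite{Hoeffding}: a random variable $\zeta$ with values in an interval of length $J$ satisfies $\mathbb Ee^{t\zeta}\le e^{t\mathbb E\zeta+t^2J^2/8}$ for all real $t$.

\begin{proof}
We first treat the product operators in the second part of the theorem.
Let $L_x=\ln N_x$, let ${\bm s}$ minimise the right-hand side of Eq.~\eqref{Eq:xi}, and put
\begin{align}\label{Eq:tau}
\bar L=\sum_xs_xL_x,\qquad\tau_*=e^{\bar L}/\tr e^{\bar L}.
\end{align}
Every state $\tau$ obeys $\sum_xs_xD(\tau\|N_x)=D(\tau\|\tau_*)-\ln\tr e^{\bar L}$.
First-order optimality of ${\bm s}$ gives $\tr(\tau_*L_x)\ge\tr(\tau_*\bar L)$, that is, $D(\tau_*\|N_x)\le-\ln\tr e^{\bar L}$ for all $x$.
This recovers Eq.~\eqref{Eq:xi} and shows that the product state $\tau_*$ attains $\xi(\Nset)$.

{\em Commuting estimators.}
Let $L_x^{(i)}=\ln N_x^{(i)}$, and choose numbers $c_x^{(i)}$ with $\norm{L_x^{(i)}-c_x^{(i)}\id}\le R/2$.
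Attach an $n$-level register to the $i$th system, and define
\begin{align*}
V_i&=\frac1{\sqrt n}\sum_y\ket y\otimes\id,\\
A_x^{(i)}&=c_x^{(i)}\id+n\proj x\otimes\big(L_x^{(i)}-c_x^{(i)}\id\big).
\end{align*}
Then $V_i$ is an isometry and $V_i^\dagger A_x^{(i)}V_i=L_x^{(i)}$.
Let $V=\bigotimes_iV_i$, $A_x=\sum_iA_x^{(i)}$ and $\bar A=\sum_xs_xA_x$.
The $A_x$ commute with one another.
Assign each joint eigenspace to a label with the smallest eigenvalue.
This gives orthogonal projectors $F_x$ that sum to $\id$, commute with every $A_y$, and satisfy
\begin{align}\label{Eq:F}
F_xe^{A_x}\le F_xe^{\bar A}.
\end{align}

Let $(A,L)$ be any of the pairs $(A_x,L_x)$ or $(\bar A,\bar L)$, with single-system terms $(A^{(i)},L^{(i)})$.
The spectrum of $A^{(i)}$ lies in an interval of length $nR$, and so does that of $L^{(i)}=V_i^\dagger A^{(i)}V_i$.
Let $f$ be the affine function that agrees with $\alpha\mapsto e^{2t\alpha}$ at the two endpoints.
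Then
\begin{align*}
V_i^\dagger e^{2tA^{(i)}}V_i\le f(L^{(i)})\le e^{t^2n^2R^2/2}e^{2tL^{(i)}}.
\end{align*}
The first inequality is convexity.
The second is Hoeffding's lemma for a variable supported on the endpoints whose mean is an eigenvalue of $L^{(i)}$.
Taking the tensor product over $i$ shows that Lemma~\ref{Lem:filter}(ii) applies to every pair, with $\Delta=nR\sqrt k$.

{\em The measurement.}
Set $\epsilon=\eta/(192\sqrt n)$ and $b=\Delta\sqrt{\ln(1/\epsilon)}$.
Write $\bar\theta$ and $\theta_x$ for the filter $\theta$ taken with respect to $(\bar A,\bar L)$ and $(A_x,L_x)$.
Define
\begin{align*}
W=\bar\theta[V],\quad W_x=\theta_x[W],\quad U=\sum_xF_xW_x.
\end{align*}
Lemma~\ref{Lem:filter}(ii) gives
\begin{align*}
\norm{W_x-V}\le3\norm{W-V}+\norm{\theta_x[V]-V}\le48\epsilon.
\end{align*}
The $F_x$ are orthogonal, so $\norm{U-V}\le48\sqrt n\,\epsilon=\eta/4$.
Hence the singular values of $U$ lie within $\eta/4$ of $1$.
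Let
\begin{align*}
Q_x=(1+\eta/4)^{-2}\,W_x^\dagger F_xW_x\ge0.
\end{align*}
Their sum is $(1+\eta/4)^{-2}U^\dagger U$.
Because $(1-\eta/4)^2/(1+\eta/4)^2\ge1-\eta$, this sum lies between $(1-\eta)\id$ and $\id$, as required.

{\em The error.}
We apply Lemma~\ref{Lem:filter}(i), then Eq.~\eqref{Eq:F}, then Lemma~\ref{Lem:filter}(i) again:
\begin{align*}
\sum_x\tr(Q_xN_x)&\le\sum_x\norm{F_xW_xe^{L_x/2}}_2^2\\
&\le e^{2b}\sum_x\norm{F_xe^{A_x/2}W}_2^2\\
&\le e^{2b}\norm{e^{\bar A/2}W}_2^2\\
&\le e^{4b}\norm{Ve^{\bar L/2}}_2^2=e^{4b-\xi(\Nset)}.
\end{align*}
The last inequality uses the lemma for the adjoint $V^\dagger$, with $F=\id$ and the roles of $\bar A$ and $\bar L$ exchanged; this is allowed because $\theta$ is real and even.
This proves Eq.~\eqref{Eq:upper}.

{\em The converse.}
For $0<\kappa\le1$, the Petz--R\'enyi divergence $D_{1+\kappa}(\tau\|N)=\kappa^{-1}\ln\tr(\tau^{1+\kappa}N^{-\kappa})$ does not increase under measurements~\cite{Petz}.
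Take any $\Nset$, any state $\tau$ on its common support, and any feasible $\{Q_x\}_x$.
Some $x$ has $\tr(Q_x\tau)\ge(1-\eta)/n=e^{-\ell}$.
Measuring $\{Q_x,\id-Q_x\}$ gives
\begin{align*}
[\tr(Q_x\tau)]^{1+\kappa}[\tr(Q_xN_x)]^{-\kappa}\le e^{\kappa D_{1+\kappa}(\tau\|N_x)}.
\end{align*}
Therefore
\begin{align}\label{Eq:conv}
\ln\err_\eta(\Nset)\ge-\max_xD_{1+\kappa}(\tau\|N_x)-(1+1/\kappa)\ell.
\end{align}

Now take $\tau=\tau_*=\bigotimes_i\tau^{(i)}$.
Let $(p_j,e_j)$ and $(q_l,f_l)$ be the eigenvalues and eigenvectors of $\tau^{(i)}$ and $N_x^{(i)}$.
Let $\zeta$ take the value $\ln(p_j/q_l)$ with probability $p_j|\langle e_j|f_l\rangle|^2$, as in Ref.~\cite{NS}.
Then $\mathbb E\zeta=D(\tau^{(i)}\|N_x^{(i)})$ and $\ln\mathbb Ee^{\kappa\zeta}=\kappa D_{1+\kappa}(\tau^{(i)}\|N_x^{(i)})$.
Both operators have condition number at most $e^R$, so $\zeta$ lies in an interval of length $2R$.
Hoeffding's lemma and additivity give
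\begin{align*}
D_{1+\kappa}(\tau_*\|N_x)\le\xi(\Nset)+k\kappa R^2/2.
\end{align*}
Choosing $1/\kappa=1+R\sqrt{k/(2\ell)}$ in Eq.~\eqref{Eq:conv} proves Eq.~\eqref{Eq:lower}.

For full-rank states, the two bounds imply Eq.~\eqref{Eq:rate}, since $\xi(\Sset^{\otimes k})=k\xi(\Sset)$ by Eq.~\eqref{Eq:xi}.
For general states, Eq.~\eqref{Eq:rate} is the case $w=1$ of Eq.~\eqref{Eq:ensrate}, which is derived below from Eqs.~\eqref{Eq:upper} and~\eqref{Eq:conv}.
\end{proof}

\subsection*{Proof of Theorem~\ref{Thm:reg}}
We use three classical results.
A function is {\em plurisubharmonic} if it is upper semi-continuous and subharmonic on every complex line.

(WM) If a measurable matrix function on the unit circle lies between two positive multiples of $\id$, then it equals $F(z)F(z)^\dagger$ almost everywhere, where $F$ and $F^{-1}$ are bounded and analytic in the unit disc~\cite{WM}.

(P) If $u\ge0$ is continuous on $\mathbb C^m$, then $\hat u(y)\coloneqq\inf_g\langle u(g(z))\rangle$ is plurisubharmonic.
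Here $g$ runs over maps that are analytic near the closed unit disc and have $g(0)=y$~\cite{Poletsky}.

(H) Let $\mathcal B\subset\mathbb C^m$ be compact.
If a plurisubharmonic function on $\mathbb C^m$ is larger at $y$ than its supremum on $\mathcal B$, then some polynomial $f$ satisfies $|f(y)|>1\ge\sup_{\mathcal B}|f|$.
This is Theorem~4.3.4 of Ref.~\cite{Hormander}, applied to $\mathbb C^m$.

\begin{proof}
{\em Upper bound.}
If $0\le P\le N_x$ for all $x$ and $g(0)=\id$, then Parseval's identity gives
$\langle\tr(gN_\chi g^\dagger)\rangle\ge\langle\norm{gP^{1/2}}_2^2\rangle\ge\tr P$.
Together with the choice $g=\id$, this shows
\begin{align}\label{Eq:qG}
\qe(\Nset)\le G_\chi(\Nset)\le\max_x\tr N_x.
\end{align}
For positive definite $N_x$, factorise $N_{\chi(z)}=F(z)F(z)^\dagger$ by (WM).
Then $\langle\norm{gF}_2^2\rangle\ge\norm{F(0)}_2^2$, and the Taylor polynomials of $F(0)F(z)^{-1}$ approach equality.
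So $G_\chi(\Nset)=\norm{F(0)}_2^2$.
The tensor product of two such factors is again such a factor, and hence
\begin{align}\label{Eq:mult}
G_\chi(\{N_x\otimes N_x'\}_x)=G_\chi(\Nset)\,G_\chi(\Nset').
\end{align}
As an infimum of continuous monotone functions, $G_\chi$ is continuous along decreasing sequences.
Thus Eq.~\eqref{Eq:mult} extends to singular operators.
Equations~\eqref{Eq:qG} and~\eqref{Eq:mult} give $\qe(\Nset^{\otimes k})\le\Gamma(\Nset)^k$.

For $n=2$, let $\psi$ be analytic in the disc, with $\psi(0)$ real and ${\rm Re}\,\psi$ the Poisson integral of $\chi$.
Then we may take
\begin{align*}
F(z)=N_0^{1/2}\big(N_0^{-1/2}N_1N_0^{-1/2}\big)^{\psi(z)/2}.
\end{align*}
This gives $G_\chi=\tr(N_0\#_sN_1)$ with $s=\langle\chi\rangle$, and so the stated formula.

{\em Lower bound.}
Apply (P) to $u(y)=\min_x\tr(yN_xy^\dagger)$ on the space of $d\times d$ matrices, where $d$ is the dimension.
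We have $0\le\hat u\le u$ and $\hat u(\lambda y)=|\lambda|^2\hat u(y)$.
Approximating $g$ by its Taylor polynomials, and letting $\chi(z)$ be a minimising label, shows that $\hat u(\id)=\Gamma(\Nset)$.

If $y'N_x=0$ for some $x$, then $\lambda\mapsto\hat u(y+\lambda y')$ is subharmonic on $\mathbb C$ and bounded by $\tr(yN_xy^\dagger)$.
It is therefore constant.
These $y'$ span all matrices with $y'\Pi=0$, so $\hat u(y)$ depends only on $y\Pi$.
By Eq.~\eqref{Eq:T},
\begin{align*}
\hat u(\Pi)=\Gamma(\Nset),\qquad\hat u(y)=\hat u(yT_x^\dagger)\le\tr(yS_xy^\dagger).
\end{align*}
If $\mathcal K=\{0\}$, then $\Gamma(\Nset)=0$ and the proof is complete.
Otherwise we work with matrices on $\mathcal K$ and fix $0<c<\Gamma(\Nset)$.

The set $\mathcal B=\bigcup_x\{y\,|\,\tr(yS_xy^\dagger)\le1\}$ is compact.
We have $\hat u\le1$ on $\mathcal B$ and $\hat u(y_0)>1$ at $y_0=\Pi/\sqrt c$.
Take $f$ from (H).
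Since $\mathcal B$ is invariant under phases, every homogeneous component of $f^j$ is bounded by $1$ on $\mathcal B$.
The number of components grows linearly in $j$, while $|f(y_0)|^j$ grows exponentially.
So, for large $j$, some component $\varphi$, of degree $l\ge1$, has $|\varphi(y_0)|>1$.
By homogeneity,
\begin{align*}
|\varphi(\Pi)|^2>c^l,\qquad|\varphi(y)|^2\le[\tr(yS_xy^\dagger)]^l\quad\forall\,x,y.
\end{align*}

For a multiple $k$ of $l$, write $\varphi(y)^{k/l}=\tr(Yy^{\otimes k})$ with $Y$ permutation invariant.
Put $Y_x=(S_x^{-1/2})^{\otimes k}Y$.
Then $|\tr(Y_xy^{\otimes k})|\le1$ whenever $\norm y_2=1$.
Average the square of this quantity over the unit sphere.
The result is $\norm{Y_x}_2^2$ divided by the dimension of the $k$th symmetric power of the matrix space.
Hence $\norm{Y_x}_2^2\le(k+1)^{d^2}$.

The operator $P=[\sum_x(S_x^{-1})^{\otimes k}]^{-1}$ satisfies $0\le P\le S_x^{\otimes k}\le N_x^{\otimes k}$.
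By the Cauchy--Schwarz inequality,
\begin{align*}
c^k<|\tr Y|^2&\le\tr P\;\tr(Y^\dagger P^{-1}Y)\\
&\le n(k+1)^{d^2}\qe(\Nset^{\otimes k}).
\end{align*}
Since $\qe$ is supermultiplicative, the limit in the theorem exists by Fekete's lemma.
It is at least $c$, and we let $c\to\Gamma(\Nset)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{Thm:ens}}
\begin{proof}
{\em Counting messages.}
A message for $\bsig^{\otimes k}$ selects one outcome string for each $x$.
Equivalently, it selects a word of $k$ tuples $\ba$.
Let $\nu$ be the type (empirical distribution) of this word.
Up to the order of the systems, the selected operators are
\begin{align*}
\Nset_{\nu,k}=\Big\{\bigotimes_\ba\sigma_{a_x|x}^{\otimes k\nu(\ba)}\Big\}_x.
\end{align*}
Call two words {\em disjoint} if their $x$th strings differ for every $x$.
A set of permutations selects pairwise disjoint words.
Conversely, any family of pairwise disjoint words extends to a set of permutations.

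Let $\mathcal T$ be the set of words of type $\nu$, and let $\mathcal T_x$ be the set of strings whose type is the $x$th marginal of $\nu$.
A disjoint family in $\mathcal T$ has at most $\min_x|\mathcal T_x|$ members.
By symmetry, each string in $\mathcal T_x$ is the $x$th string of exactly $|\mathcal T|/|\mathcal T_x|$ words in $\mathcal T$.
If $\mathcal M$ is a maximal disjoint family, every word in $\mathcal T$ shares a string with a member of $\mathcal M$.
So $|\mathcal T|\le|\mathcal M|\sum_x|\mathcal T|/|\mathcal T_x|$, and $|\mathcal M|\ge\min_x|\mathcal T_x|/n$.

The usual bounds on type classes give $\min_x|\mathcal T_x|=e^{kh(\nu)+O(\ln k)}$, and there are polynomially many types.
Therefore, uniformly in $\eta$,
\begin{align}\label{Eq:types}
r_\eta(\bsig^{\otimes k})=e^{O(\ln k)}\max_\nu e^{kh(\nu)}r_\eta(\Nset_{\nu,k}),
\end{align}
where $\nu$ runs over types of length $k$.
The same relation holds with $\CSE$ on the left and $\qe$ on the right.

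{\em Proof of Eq.~\eqref{Eq:ensrate}.}
By assumption, $r_\eta$ and $\err_\eta$ differ by a factor $e^{o(k)}$.
Replace each $\sigma_{a|x}$ by $\sigma_{a|x}+\delta\id$ with $\delta>0$, and mark the resulting objects with a superscript $\delta$.
This cannot decrease the error.
Equation~\eqref{Eq:upper} gives $\ln r_\eta(\Nset_{\nu,k})\le-\xi(\Nset_{\nu,k}^\delta)+o(k)$, uniformly in $\nu$.
The optimal state in Eq.~\eqref{Eq:tau} has the form $\bigotimes_\ba\tau_\ba^{\otimes k\nu(\ba)}$, so
\begin{align*}
\xi(\Nset_{\nu,k}^\delta)-kh(\nu)\ge k\,\xiSE(\bsig^\delta).
\end{align*}
By Eq.~\eqref{Eq:types}, the lower limit in Eq.~\eqref{Eq:ensrate} is at least $\xiSE(\bsig^\delta)$.
The bracket in Eq.~\eqref{Eq:xiSE} is jointly lower semi-continuous in $\nu$, $\{\tau_\ba\}$ and $\bsig$, and it is minimised over a compact set.
Hence $\liminf_{\delta\to0}\xiSE(\bsig^\delta)\ge\xiSE(\bsig)$.

For the other direction, we may assume $\xiSE(\bsig)<\infty$.
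Take a minimiser $(\nu,\{\tau_\ba\})$, and types $\nu_k\to\nu$ supported within the support of $\nu$.
Apply Eq.~\eqref{Eq:conv} to $\Nset_{\nu_k,k}$ with the state $\bigotimes_\ba\tau_\ba^{\otimes k\nu_k(\ba)}$.
Since $\ell=o(k)$, the upper limit in Eq.~\eqref{Eq:ensrate} is at most
\begin{align*}
\max_x\sum_\ba\nu(\ba)D_{1+\kappa}(\tau_\ba\|\sigma_{a_x|x})-h(\nu).
\end{align*}
This tends to $\xiSE(\bsig)$ as $\kappa\to0$.

{\em Proof of Eq.~\eqref{Eq:ensreg}.}
By Eq.~\eqref{Eq:qG}, $\qe(\bsig_\ba)\le G_\chi(\bsig_\ba)\le1$.
If $\nu$ gives weight to a tuple with $\qe(\bsig_\ba)=0$, then $\Gamma(\bsig_\ba)=0$ and the bracket in Eq.~\eqref{Eq:ISE} is infinite.
The remaining $\nu$ form a face of the simplex.
On this face the bracket is continuous, because the coefficients $\ln G_\chi(\bsig_\ba)$ are bounded uniformly in $\chi$.

Equations~\eqref{Eq:qG} and~\eqref{Eq:mult} give
\begin{align*}
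\qe(\Nset_{\nu,k})\le\Gamma(\Nset_{\nu,k})=\inf_\chi\prod_\ba G_\chi(\bsig_\ba)^{k\nu(\ba)}.
\end{align*}
With Eq.~\eqref{Eq:types}, the lower limit in Eq.~\eqref{Eq:ensreg} is at least $I_{\rm SE}(\bsig)$.
This settles the complementary case, where $I_{\rm SE}=\infty$.
Otherwise the limit exists by Fekete's lemma, since $\CSE$ is supermultiplicative.
Fix a type $\nu$ of length $l$ and let $k$ run over multiples of $l$.
Theorem~\ref{Thm:reg}, applied to $\Nset_{\nu,l}$, shows that the limit is at most the bracket in Eq.~\eqref{Eq:ISE} at $\nu$.
Types are dense in the face, which completes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{Thm:enc}}
\begin{proof}
Every pair of outcomes $(a,b)$ occurs under some permutations.
So the error vanishes exactly when, for every pair, there are feasible $Q_0,Q_1$ with $Q_0\Pi_{a|0}=Q_1\Pi_{b|1}=0$.

Suppose that they exist.
For a pair attaining $c$, choose unit vectors $\psi_0,\psi_1$ in the two supports with $\langle\psi_0|\psi_1\rangle=c$.
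Then $\bra{\psi_0}(Q_0+Q_1)\ket{\psi_1}=0$.
So the quadratic form of $Q_0+Q_1$ takes the same value on $\psi_0+\psi_1$ and on $\psi_0-\psi_1$.
These vectors have squared norms $2(1\pm c)$.
Hence $(1-\eta)(1+c)\le1-c$, which is the stated condition.

Conversely, suppose that the condition holds, so that $c<1$.
By Jordan's lemma, $\Pi_{a|0}$ and $\Pi_{b|1}$ split into common blocks of dimension one or two.
On a one-dimensional block one of them vanishes; set the corresponding $Q_x$ to $1$ and the other to $0$.
On an irreducible two-dimensional block they project onto unit vectors with overlap $c'\le c$.
There we use the standard measurement for unambiguous discrimination (see, e.g., Ref.~\cite{RST}),
\begin{align*}
Q_0=\frac{\id-\Pi_{a|0}}{1+c'},\qquad Q_1=\frac{\id-\Pi_{b|1}}{1+c'}.
\end{align*}
Their sum has eigenvalues $1$ and $(1-c')/(1+c')\ge1-\eta$.

Finally, $\sum_b\Pi_{b|1}\ge\id$.
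A unit vector $\psi$ in the support of some $E_{a|0}$ therefore has $\norm{\Pi_{b|1}\psi}^2\ge1/w$ for some $b$.
Thus $c\ge1/\sqrt w$, with equality for mutually unbiased bases in dimension $w$.
\end{proof}

\end{document}
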